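# Analytic Eigenbranches, Tunnelling and the Deepest Wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of a family of Schrödinger operators $\Delta+tA+t^2V$ on a closed manifold form real analytic branches in $t$. Hillairet and Haller showed that along each branch $t^{-2}\lambda_t$ tends to a critical value of $V$, and Haller conjectured that this value is the minimum. We prove the conjecture, in every dimension, for Morse potentials whose higher wells are nonresonant. For every Morse potential we prove that $\lambda_t=\mu t^2+\nu t+o(t)$, where $\mu$ is the value of $V$ at a local minimum. As a consequence, Burghelea's conjecture on the branches of the Witten Laplacian holds for every metric and a generic Morse function. The main difficulty is that a branch could stay in a higher well by crossing exactly all the levels coming from the deeper ones.

## 1. Introduction

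### 1.1. Overview

By the theorem of Rellich and Kato [Ka, Theorem VII.3.9], the eigenvalues of
$$\Delta_t=\Delta+tA+t^2V$$
on a closed manifold can be parametrized by real analytic functions of $t$, called *eigenbranches*. For large $t$, the bottom of the spectrum is described by harmonic oscillators located at the absolute minima of $V$ [Si, HS, Sh]. This concerns the $k$-th eigenvalue in increasing order, for fixed $k$. Branches can cross, so the position of a given branch in the ordered spectrum might tend to infinity. The harmonic approximation says nothing about such a branch.

Limits of eigenbranches are a basic tool in the work of Hillairet and Judge on spectral simplicity [HJ]. Hillairet [Hi] proved, for scalar operators on $\mathbb R^n$, that $t^{-2}\lambda_t$ converges to a critical value $\mu$ of $V$. He observed that $\mu=\min V$ in dimension one, where the spectrum is simple. Haller [Ha] extended the convergence theorem to vector bundles over closed manifolds, and raised two problems in his concluding remarks.

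1. Is $\lambda_t=\mu t^2+O(t)$?
2. Is every branch governed by the deepest wells? He conjectured that $\mu=\min V$ when the manifold is connected and the minima are nondegenerate.

For the Witten Laplacian [Wi] of a Morse function $f$ one has $V=|df|^2$. In this setting Burghelea [Bu] groups the branches into clusters according to the limit of $\lambda_t/t$, and conjectures that the cluster at infinity is empty.

To our knowledge, no general result restricts $\mu$ beyond its being a critical value. We answer the first question for all Morse potentials, and the second under an explicit condition at the higher wells. We assume nothing about crossings of branches or about the classical dynamics.

### 1.2. Basic settings

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, and let $E\to M$ be a Hermitian vector bundle. Every self-adjoint operator of Laplace type on $E$ has the form $\Delta=\nabla^*\nabla+R$, with $\nabla$ a metric connection and $R$ a Hermitian endomorphism. Let $A$ be a smooth Hermitian endomorphism and let $V\in C^\infty(M,\mathbb R)$.

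Matrix potentials are allowed in [Ha], but the conjecture fails for $\operatorname{diag}(v,v+1)$, so we keep $V$ scalar.

A *branch* is a pair $(\lambda_t,\psi_t)$, real analytic in $t$, with $\Delta_t\psi_t=\lambda_t\psi_t$ and $\|\psi_t\|=1$. By [Ha, Theorem], the limit
$$\mu=\lim_{t\to\infty}t^{-2}\lambda_t$$
exists and is a critical value of $V$. We write $\mu_0=\min V$.

At a critical point $p$ of $V$, put $q_p(x)=\frac12\operatorname{Hess}_pV(x,x)$. A *well* is a nondegenerate local minimum. At a well, $q_p=\sum\omega_j^2x_j^2$ in orthonormal coordinates, with $\omega_j>0$. The oscillator
$$H_p=-\sum\partial_j^2+q_p+A(p)\qquad\text{on }L^2(T_pM,E_p)$$
has eigenvalues $\sum(2k_j+1)\omega_j+a$, where $k\in\mathbb Z_{\ge0}^n$ and $a$ is an eigenvalue of $A(p)$.

For $\mu\in\mathbb R$, let $C_\mu$ be the set of critical points with $V=\mu$. Let $H_\mu$ be the direct sum of the $H_p$ over the wells $p\in C_\mu$.

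**Definition 1.1.** The potential $V$ is *nonresonant* if it is a Morse function and the following holds for every $\mu>\mu_0$: if $C_\mu$ contains a well, then $C_\mu$ consists of wells and $H_\mu$ has simple spectrum.

The absolute minima are only required to be nondegenerate. A Morse function without higher wells is nonresonant for all $\Delta$ and $A$. If $E$ has rank one, it suffices that the critical values are distinct and that $\omega_1,\dots,\omega_n$ are rationally independent at each higher well. The condition does not prevent crossings. For instance, it allows separable potentials $V_1(x)+V_2(y)$ on a flat torus.

### 1.3. Main results

**Theorem 1.2.** *Let $V$ be nonresonant. Then every branch satisfies*
$$\lambda_t=\mu_0t^2+\nu t+o(t)\qquad(t\to\infty)$$
*for an eigenvalue $\nu$ of $H_{\mu_0}$. In a complete orthonormal system of branches, the number of branches with a given $\nu$ equals the multiplicity of $\nu$.*

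The next theorem needs no condition on resonances. It answers the first question for Morse potentials and excludes levels that contain only saddles and maxima.

**Theorem 1.3.** *Consider a branch with limit $\mu$, and suppose that the points of $C_\mu$ are nondegenerate. Then $C_\mu$ contains a well, and $\lambda_t=\mu t^2+\nu t+o(t)$ for an eigenvalue $\nu$ of $H_\mu$.*

**Corollary 1.4.** *For every metric $g$, there is a residual set of Morse functions $f\in C^\infty(M)$ with the following property. In every degree, every branch of the Witten Laplacian of $f$ has a finite limit $\lim_{t\to\infty}\lambda_t/t$. This limit is an eigenvalue of the oscillator at a critical point of $f$.*

**Remark 1.5.** We do not prove the two conjectures for all smooth data. Our proofs show that a branch with $\mu>\mu_0$ can exist only in three situations, which remain open:

- $C_\mu$ contains a degenerate critical point;
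- $C_\mu$ contains both a well and a critical point of positive index;
- $\nu$ is a multiple eigenvalue of $H_\mu$.

### 1.4. Main ideas and difficulties

Suppose that a branch stays in a well at height $\mu>\mu_0$. The eigenvalues living in $\{V<\mu\}$ grow more slowly, so they meet this branch again and again. At an avoided crossing the branch would leave the well. We must therefore show that the crossings cannot all be exact. The individual tunnelling amplitudes involve highly excited states about which nothing is known, and many of them may vanish.

We treat all these amplitudes at once by making $t$ complex. The first step shows that a branch which stays in the well extends holomorphically, with uniform bounds, to every sector of opening less than $\pi$. The delicate region is a thin neighbourhood of the real axis, where the branch is not separated from the rest of the spectrum. There we use a local form of a property of generalized Nevanlinna functions with one negative square [KL]: a real zero of the appropriate sign excludes all nonreal zeros.

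Near the imaginary axis, $t^2$ is almost negative. The classically allowed region $\{V<\mu\}$ then becomes forbidden, and an Agmon estimate [Ag] applies in it. The Phragmén–Lindelöf theorem turns this into superexponential decay for real $t$, which contradicts unique continuation.

Analytic continuation in the coupling constant was used by Fefferman, Shapiro and Weinstein [FSW] to bound magnetic tunnelling from below. Their eigenvalues lie at the bottom of the spectrum. Ours is met by infinitely many others, and the continuation has to be deduced from the assumption that the branch stays.

### 1.5. Organization of the paper

In §2 we collect three preliminary facts. In §3 we state two intermediate results and deduce Theorem 1.2 from them and Theorem 1.3. We prove Theorem 1.3 in §4. The estimates for complex $t$ are in §5, and the intermediate results are proved in §6 and §7. The Witten Laplacian is treated in §8.

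### 1.6. Notations and conventions

The $L^2$ product $\langle\cdot,\cdot\rangle$ is linear in its first argument. For a function $F$ and a section $v$, we put
$$\langle F\rangle_v=\int_MF|v|^2,\qquad K(v)=|t|^{-2}\|\nabla v\|^2 .$$
For $0<\delta\le\pi/8$, let
$$\Sigma_\delta(T)=\{t\in\mathbb C:\ |t|\ge T,\ |\arg t|\le\pi/2-\delta\}.$$
The constants in $\lesssim$ and $O(\cdot)$ may depend on $\delta$, but not on $t$. The number $T$ is always large, and we increase it when necessary.

In §§3–7 we fix a branch with limit $\mu$, and set
$$W=V-\mu,\qquad Q(t)=t^{-1}\Delta+A+tW,\qquad z_t=t^{-1}(\lambda_t-\mu t^2).$$
Then $Q(t)\psi_t=z_t\psi_t$ and $Q(t)^*=Q(\bar t)$.

## 2. Preliminaries

### 2.1. Integration by parts

Let $X$ be a real vector field and put $Y=\nabla_X+\frac12\operatorname{div}X$. Let $B$ be a Hermitian endomorphism, $F$ a real function, and $(e_i)$ a local orthonormal frame. We use the following standard identities:
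$$\operatorname{Re}\langle Bv,Yv\rangle=-\tfrac12\langle(\nabla_XB)v,v\rangle,\tag{2.1}$$
$$\operatorname{Re}\langle\nabla^*\nabla v,Yv\rangle=\operatorname{Re}\int\sum_i(\nabla_{e_i}v,\nabla_{\nabla_{e_i}X}v)+O\Big(\int(|X|+|d\operatorname{div}X|)\,|v|\,|\nabla v|\Big),\tag{2.2}$$
$$\operatorname{Re}\langle\nabla^*\nabla v,F^2v\rangle=\|\nabla(Fv)\|^2-\langle|dF|^2\rangle_v .\tag{2.3}$$
The constant in (2.2) does not depend on $X$.

### 2.2. Propagation of smallness

Let $L$ be a second order elliptic operator with smooth coefficients and real scalar principal symbol, on a connected manifold $N$. Let $\Omega\subset N$ be open and nonempty, let $N_0\subset N$ be compact, and let $\Lambda>0$. Then there are $C>0$ and $\theta\in(0,1)$ such that
$$\|\Phi\|_{L^2(N_0)}\le C\,\|\Phi\|_{L^2(\Omega)}^{\theta}\,\|\Phi\|_{L^2(N)}^{1-\theta}\tag{2.4}$$
whenever $|L\Phi|\le\Lambda(|\Phi|+|\nabla\Phi|)$.

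This is the classical interpolation inequality obtained from local Carleman estimates [LR, LL]. For sections of a bundle, the Carleman estimate is applied to each component, and it absorbs the first order coupling.

### 2.3. A lemma in one complex variable

**Lemma 2.1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $H$ be meromorphic in the unit disc and real on the real axis. Suppose that its poles are real and simple with positive residues, and that for some $b\in\mathbb R$,*
$$|H(s)-s-b|\le\varepsilon_0/|\operatorname{Im}s| .$$
*Suppose also that $H(s_*)=0$ and $H'(s_*)\ge0$ at a point $s_*\in[-\frac14,\frac14]$. Then $H$ has no nonreal zero with $|s|\le\frac14$.*

*Proof.* On the circle $|s|=a$ we have $|a^2-s^2|=2a|\operatorname{Im}s|$. Choose $a\in(0.8,0.9)$ such that $\pm a$ are not poles, and integrate $(a^2-s^2)(H(s)-s-b)$ over this circle. Since all residues are positive, the poles $s_k\in(-\frac34,\frac34)$ have residues $r_k$ with $\sum r_k\lesssim\varepsilon_0$. Write
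$$H(s)=s+b+\sum_k\frac{r_k}{s-s_k}+G(s).$$
Then $G$ is holomorphic for $|s|<\frac34$, and $|G|\lesssim\varepsilon_0/|\operatorname{Im}s|$. The maximum principle for $(0.7^2-s^2)G(s)$ gives $|G|\lesssim\varepsilon_0$ for $|s|\le0.6$. Hence
$$G_2(s)=\frac{G(s)-G(s_*)-G'(s_*)(s-s_*)}{(s-s_*)^2}$$
is holomorphic and $O(\varepsilon_0)$ for $|s|\le\frac12$. It is real on the real axis, so $|\operatorname{Im}G_2(s)|\lesssim\varepsilon_0|\operatorname{Im}s|$ for $|s|\le\frac14$.

Put $m_k=r_k/(s_*-s_k)^2$. Since $H(s_*)=0$,
$$\frac{H(s)}{(s-s_*)^2}=\frac{H'(s_*)}{s-s_*}+\sum_k\frac{m_k}{s-s_k}+G_2(s).$$
The numerators on the right are nonnegative, and their sum is $1+G'(s_*)\ge\frac12$. For $|s|\le\frac14$ the denominators have modulus at most $1$. So for $\operatorname{Im}s>0$ the imaginary part of the right side is at most $-(\frac12-C\varepsilon_0)\operatorname{Im}s<0$. The lower half disc follows by reflection. ∎

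## 3. Intermediate results

**Theorem 3.1.** *Suppose that $C_\mu$ consists of wells, and that $z_t$ converges to a simple eigenvalue $\nu$ of $H_\mu$. Then for every $\delta$ there are $T$ and bounded holomorphic maps*
$$z:\Sigma_\delta(T)\to\mathbb C,\qquad\Psi:\Sigma_\delta(T)\to L^2(M,E),\qquad\text{with}\quad Q(t)\Psi(t)=z(t)\Psi(t).$$
*For real $t$, we have $z(t)=z_t$, and $\Psi(t)$ is a multiple of $\psi_t$ of norm at least $1$.*

**Theorem 3.2.** *If the conclusion of Theorem 3.1 holds for every $\delta$, then $\mu=\mu_0$.*

*Proof of Theorem 1.2.* Consider a branch and suppose that $\mu>\mu_0$. By Theorem 1.3, $C_\mu$ contains a well and $z_t\to\nu\in\operatorname{Spec}H_\mu$. Since $V$ is nonresonant, Theorem 3.1 applies, and Theorem 3.2 gives a contradiction. Thus $\mu=\mu_0$, and Theorem 1.3 gives the expansion.

By the harmonic approximation [Sh, Theorem 1.1], the $k$-th eigenvalue of $\Delta_t$ is $\mu_0t^2+\nu_kt+o(t)$, where $\nu_k$ is the $k$-th eigenvalue of $H_{\mu_0}$. Let $\nu$ have multiplicity $m$, and let $\varepsilon>0$ be small. For all large $t$, the numbers $\mu_0t^2+(\nu\pm\varepsilon)t$ are not eigenvalues, and exactly $m$ eigenvalues lie between them. By continuity, these belong to the same $m$ branches for all large $t$. ∎

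## 4. Proof of Theorem 1.3

In this section $t$ is real. Write $\psi=\psi_t$, $K=K(\psi)$ and $\langle\cdot\rangle=\langle\cdot\rangle_\psi$. Put $\varepsilon=z_t/t$, so that $\varepsilon\to0$ and
$$t^{-2}\nabla^*\nabla\psi+W\psi=(\varepsilon-t^{-1}A-t^{-2}R)\psi.\tag{4.1}$$
Pairing with $\psi$, and using $\dot z_t=\langle\dot Q(t)\psi,\psi\rangle$, we get
$$\varepsilon=K+\langle W\rangle+O(t^{-1}),\qquad\dot z_t=\langle W\rangle-K+O(t^{-2}).\tag{4.2}$$
In particular $K$ is bounded, and
$$t\dot\varepsilon=\dot z_t-\varepsilon=-2K+O(t^{-1}).\tag{4.3}$$
So $\varepsilon+C/t$ is nonincreasing for large $C$. It tends to $0$, and hence $z_t$ is bounded below.

Pairing (4.1) with $Y\psi$ and using (2.1) and (2.2) gives the virial identity
$$\tfrac12\langle XW\rangle=t^{-2}\operatorname{Re}\int\sum_i(\nabla_{e_i}\psi,\nabla_{\nabla_{e_i}X}\psi)+O\Big(t^{-1}K^{1/2}\sup\big(|X|+|d\operatorname{div}X|\big)+t^{-1}\langle|X|\rangle\Big).\tag{4.4}$$

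**Step 1: polynomial decay.** Put $K_1=K+t^{-2}$. Taking $X=\operatorname{grad}W$ in (4.4) gives $\langle|dW|^2\rangle\lesssim K_1$. Pairing (4.1) with $W\psi$ gives $\langle W^2\rangle\lesssim K_1+\varepsilon^2$.

Let $\varrho$ be the distance to $C_\mu$. By nondegeneracy and compactness,
$$|W|\lesssim\varrho^2\lesssim W^2+|dW|^2 .$$
So (4.2) gives $|\varepsilon|\lesssim K+t^{-1}+\varepsilon^2$. As $\varepsilon\to0$, we conclude that
$$|\varepsilon|\lesssim K+t^{-1},\qquad\langle\varrho^2\rangle\lesssim K_1.\tag{4.5}$$
By (4.3) and (4.5), $t\dot\varepsilon\le-\gamma\varepsilon+C/t$ for some $\gamma\in(0,\frac12]$. Together with the lower bound for $z_t$, this gives $|\varepsilon|\lesssim t^{-\gamma}$.

**Step 2: a sharp virial inequality.** Put $r=t^{-\gamma/4}$. We claim that
$$\langle W\rangle\le K+Cr(K+t^{-1}).\tag{4.6}$$

By the Morse lemma, near each $p\in C_\mu$ there are coordinates in which $W$ is a quadratic form and $g(p)$ is Euclidean. Let $\chi$ be a fixed nonincreasing smooth function of $|x|/r$, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge2r$. Put $X=\chi\sum x_j\partial_j$ in these charts, and extend $\chi$ and $X$ by zero. Then
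$$XW=2\chi W,\qquad|X|\lesssim r,\qquad|d\operatorname{div}X|\lesssim r^{-1}.$$
Since $\chi$ is radially nonincreasing, the symmetric part of $\nabla X$ is at most $1+Cr$. We have $K^{1/2}/(rt)\le rK+r^{-3}t^{-2}$ and $r^{-3}t^{-2}\le r/t$. Hence (4.4) yields
$$\langle\chi W\rangle\le K+Cr(K+t^{-1}).$$

It remains to bound $\langle(1-\chi)W\rangle$ from above. Let $F$ be a fixed smooth function of $W/r^3$, equal to $0$ for $W\le r^3$ and to $1$ for $W\ge2r^3$. By Step 1, $|\varepsilon|+t^{-1}=o(r^3)$. Pairing (4.1) with $F^2\psi$ and using (2.3), we obtain
$$\langle F^2W\rangle\lesssim t^{-2}\langle|dF|^2\rangle\lesssim t^{-2}r^{-6}K_1\le rK_1 .$$
By (4.5), $\langle1-\chi\rangle\lesssim r^{-2}K_1$. Therefore
$$\langle(1-\chi)W\rangle\le\langle F^2W\rangle+2r^3\langle1-\chi\rangle\lesssim rK_1,$$
which proves (4.6).

**Step 3: convergence of $z_t$.** By (4.2), (4.6) and (4.3),
$$\dot z_t\le Cr\big(t^{-1}(z_t+C_0)-\dot z_t\big)$$
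for a large constant $C_0$, which we choose so that $z_t+C_0\ge1$. It follows that
$$\tfrac{d}{dt}\log(z_t+C_0)\le Ct^{-1-\gamma/4}.$$
The right side is integrable and the logarithm is nonnegative. So $z_t$ has a finite limit $\nu$.

**Step 4: identification of the limit.** By (4.3), $\int_T^{2T}K\,dt=O(1)$. Thus $K\lesssim1/t$ along a sequence $t\to\infty$, and then $\langle\varrho^2\rangle\lesssim1/t$ by (4.5).

Near each $p\in C_\mu$, use normal coordinates and radial parallel transport. Multiply $\psi_t$ by a fixed cutoff and consider the rescaled sections $t^{-n/4}\psi_t(t^{-1/2}x)$. They are bounded in $H^1$, and their products with $|x|$ are bounded in $L^2$. A subsequence therefore converges in $L^2$. The limits $\phi_p$ satisfy $\sum_p\|\phi_p\|^2=1$ and
$$\Big(-\sum\partial_j^2+q_p+A(p)\Big)\phi_p=\nu\phi_p .$$

Suppose that $p$ is not a well. Then $q_p=-\omega^2x_1^2+q'(x_2,\dots,x_n)$ with $\omega>0$. Apply (2.1) and (2.2) on $\mathbb R^n$ to the field $x_1\partial_1$, cut off at a radius tending to infinity. This gives
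$$\|\partial_1\phi_p\|^2+\omega^2\|x_1\phi_p\|^2=0,$$
so $\phi_p=0$. Hence $\phi_p\ne0$ at some well, and $\nu\in\operatorname{Spec}H_\mu$. ∎

## 5. Estimates for complex $t$

In §5 and §6 we assume the hypotheses of Theorem 3.1 and fix $\delta$. We take $t\in\Sigma_\delta(T)$ and put $\eta=|t|^{-1/2}$.

Suppose that $\|Q(t)v\|\lesssim\|v\|$. Since $\operatorname{Re}t\gtrsim|t|$, the real part of $\langle Q(t)v,v\rangle$ gives $\langle W\rangle_v=-K(v)+O(|t|^{-1})\|v\|^2$. Consequently
$$\operatorname{Im}\langle Q(t)v,v\rangle=\operatorname{Im}t\,\big(-2K(v)+O(|t|^{-1})\|v\|^2\big),\tag{5.1}$$
and, for real $t$,
$$\langle\dot Q(t)v,v\rangle=-2K(v)+O(t^{-1})\|v\|^2.\tag{5.2}$$

### 5.1. A holomorphic quasimode

The normalized eigenvector $\phi$ of $H_\mu$ for $\nu$ lives at a single well $p$. It is the product of a real polynomial, the Gaussian $\exp(-\frac12\sum\omega_jx_j^2)$, and a unit vector of $E_p$.

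In normal coordinates and the radial trivialization, multiply $t^{n/4}\phi(t^{1/2}x)$ by a fixed cutoff. The resulting section $u(t)$ is holomorphic for $\operatorname{Re}t>0$. By rotation of the contour of integration, the holomorphic function $\langle u(t),u(\bar t)\rangle$ tends to $1$ in each of our sectors. We divide $u(t)$ by its square root and keep the same notation. Put
$$\ell_t(v)=\langle v,u(\bar t)\rangle,\qquad w(t)=(Q(t)-\nu)u(t).$$
Then
$$\ell_t(u(t))=1,\qquad\|u(t)\|+K(u(t))\lesssim1,\qquad\|w(t)\|\lesssim\eta,\qquad\|\dot u(t)\|\lesssim|t|^{-1}.\tag{5.3}$$
The bound for $w$ follows from Taylor expansion of the coefficients at $p$. The bound for $\dot u$ is Cauchy's inequality in a larger sector. We also note that
$$\ell_t\big((Q(t)-\nu)v\big)=\langle v,w(\bar t)\rangle.\tag{5.4}$$

### 5.2. A lower bound for the kinetic energy

**Proposition 5.1.** *There are $c,\rho,T>0$ such that, for $t\in\Sigma_\delta(T)$, $v\in H^2$ and $\alpha\in\mathbb C$,*
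$$\ell_t(v)=0\ \text{ and }\ \|(Q(t)-\nu)v+\alpha u(t)\|\le\rho\|v\|\quad\Longrightarrow\quad K(v)\ge c\|v\|^2 .$$

*Proof.* Otherwise there is a sequence of triples $(t,v,\alpha)$ with $|t|\to\infty$, $\|v\|=1$, $\ell_t(v)=0$, $K=K(v)\to0$ and $(Q(t)-\nu)v+\alpha u(t)\to0$. Applying $\ell_t$ and using (5.4) shows that $\alpha\to0$. Thus $(Q(t)-\nu)v\to0$, and
$$\nabla^*\nabla v+t^2Wv=t\,v_1,\qquad\|v_1\|\lesssim1.\tag{5.5}$$

*The sequence concentrates at $C_\mu$.* By (5.1), $|\operatorname{Im}t|\,K\lesssim1$. Pairing (5.5) with $Wv$ gives
$$\int W|\nabla v|^2+O(\|\nabla v\|)+t^2\|Wv\|^2=O(|t|\,\|Wv\|).$$
Taking absolute values shows that $\|Wv\|\to0$. Taking imaginary parts, with $|\operatorname{Im}t^2|\gtrsim|t|\,|\operatorname{Im}t|$, shows that
$$|\operatorname{Im}t|\,\|Wv\|^2\lesssim K^{1/2}+\|Wv\|\to0 .$$
Therefore $\vartheta:=|\operatorname{Im}t|\,K^{1/2}\|Wv\|\to0$.

Let $X=\operatorname{grad}W$. If $|\arg t|\le\pi/8$, pair (5.5) with $Yv$ and take real parts. We have $\operatorname{Re}t^2\gtrsim|t|^2$ and $|\operatorname{Im}\langle Wv,Yv\rangle|\lesssim\|Wv\|\,\|\nabla v\|$. So (2.1) and (2.2) give
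$$\langle|dW|^2\rangle_v\lesssim K^{1/2}+|t|^{-1}+\vartheta .$$
If $|\arg t|\ge\pi/8$, integrate the divergence of $W|v|^2X$ instead. This gives
$$\langle|dW|^2\rangle_v\lesssim\|Wv\|\,(1+|t|K^{1/2})\lesssim\|Wv\|+\vartheta .$$
In both cases $\langle W^2+|dW|^2\rangle_v\to0$, so $v$ concentrates at $C_\mu$.

*The rescaled limit.* Since $C_\mu$ consists of wells, we can fix a cutoff $\chi$, equal to $1$ near $C_\mu$, on whose support $W\gtrsim\varrho^2$. The real part of $\langle Q(t)v,\chi^2v\rangle$ gives
$$|t|^{-1}\|\nabla(\chi v)\|^2+|t|\,\langle\varrho^2\rangle_{\chi v}\lesssim1 .$$
Rescale by $|t|^{1/2}$ as in Step 4 of §4, and pass to a subsequence with $\arg t\to\theta$. We obtain a unit vector $v_\infty\in\bigoplus_pL^2(T_pM,E_p)$ whose components satisfy
$$\Big(-e^{-i\theta}\sum\partial_j^2+e^{i\theta}q_p+A(p)\Big)v_\infty=\nu v_\infty .$$

Let $\phi_k$ run through the Hermite eigenbasis of $H_\mu$. The Schwartz functions $\phi_k(e^{-i\theta/2}x)$ are eigenfunctions of the adjoint of the operator above, with the same eigenvalues as the $\phi_k$. So $v_\infty$ is orthogonal to those whose eigenvalue differs from $\nu$. As $\nu$ is simple, only $\phi(e^{-i\theta/2}x)$ remains, and $v_\infty$ is orthogonal to it because $\ell_t(v)=0$.

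At each well, these functions span all products of polynomials with $\exp(-\frac12e^{-i\theta}\sum\omega_jx_j^2)$. This space is dense, since $\cos\theta>0$. Hence $v_\infty=0$, a contradiction. ∎

### 5.3. Reduction to a scalar function

We use a Grushin problem (see [SZ]). Define $\mathcal P(t,z):H^2\oplus\mathbb C\to L^2\oplus\mathbb C$ by
$$\mathcal P(t,z)(v,\alpha)=\big((Q(t)-z)v+\alpha u(t),\ \ell_t(v)\big).$$
This is a holomorphic family of Fredholm operators of index zero, and $\mathcal P(t,z)^*=\mathcal P(\bar t,\bar z)$ in $L^2\oplus\mathbb C$.

Where $\mathcal P$ is invertible, define $\Psi(t,z)$ and $h(t,z)$ by $\mathcal P(\Psi,-h)=(0,1)$. In other words,
$$(Q(t)-z)\Psi=h\,u(t),\qquad\ell_t(\Psi)=1 .$$
At such a point, $z$ is an eigenvalue of $Q(t)$ if and only if $h=0$, and then $\Psi$ spans the eigenspace.

Put $\sigma=\min(c/4,\rho/8)$. For $\operatorname{Im}t>0$, let
$$D_t=\{z:\ |z-\nu|\le\rho/2,\ \operatorname{Im}z\ge-\sigma\operatorname{Im}t\}.$$

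**Proposition 5.2.** *Let $\operatorname{Im}t>0$ and $z\in D_t$. Then $\mathcal P(t,z)$ is invertible, and*
$$|h(t,z)-(\nu-z)|\lesssim\frac{\eta}{\min(1,\operatorname{Im}t)}.\tag{5.6}$$
*If moreover $h(t,z)=0$, then*
$$\|\Psi(t,z)\|\lesssim1,\qquad|z-\nu|\lesssim\eta.\tag{5.7}$$

*Proof.* Let $\mathcal P(v,\alpha)=(f,0)$. By (5.4), $\alpha=\ell_t(f)-\langle v,w(\bar t)\rangle$, so
$$|\alpha|\lesssim\|f\|+\eta\|v\|.\tag{5.8}$$
Suppose that $\|f\|\le\frac\rho2\|v\|$. Then $K(v)\ge c\|v\|^2$ by Proposition 5.1. By (5.3),
$$|\langle u(t),v\rangle|=|\langle u(t)-u(\bar t),v\rangle|\lesssim|t|^{-1}\operatorname{Im}t\,\|v\| .$$
Hence (5.1) gives
$$\operatorname{Im}\langle f,v\rangle\le\operatorname{Im}t\,\big(-2c+\sigma+O(|t|^{-1})\big)\|v\|^2\le-c\operatorname{Im}t\,\|v\|^2 .$$
So in all cases $\|v\|\lesssim\|f\|/\min(1,\operatorname{Im}t)$. With (5.8), this shows that $\mathcal P$ is injective, hence invertible.

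We have $\mathcal P(u,z-\nu)=(w,1)$. Thus $h=\nu-z+\alpha$, where $\mathcal P(v,\alpha)=(w,0)$. Now (5.6) follows from (5.8).

Finally, let $h=0$. By (5.4), $z-\nu=\langle\Psi,w(\bar t)\rangle$, so it suffices to bound $\|\Psi\|$. The section $v=\Psi-u$ satisfies $\ell_t(v)=0$ and $(Q(t)-\nu)v=(z-\nu)\Psi-w$. If $\|\Psi\|$ exceeds a large constant, then Proposition 5.1 applies to $v$, and with (5.3) it gives $K(\Psi)\ge\frac c2\|\Psi\|^2$. By (5.1), $\operatorname{Im}z\le-\frac c2\operatorname{Im}t$. This contradicts $z\in D_t$. ∎

The same statements hold for $\operatorname{Im}t<0$, with the signs of all imaginary parts reversed. For real $t$ we use the following lemma.

**Lemma 5.3.** *Let $\zeta$ be a real valued analytic function near a large real point $t_1$, with $|\zeta(t_1)-\nu|\le\rho/2$ and $\dot\zeta(t_1)\ge-\sigma$. Then $\mathcal P(t,\zeta(t))$ is invertible for $t\ne t_1$ near $t_1$. The function $h(t,\zeta(t))$ has at most a simple pole at $t_1$, with nonnegative residue.*

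*Proof.* Let $(v,\alpha)\ne0$ lie in the kernel at $t_1$. By (5.8), $v\ne0$ and $|\alpha|\lesssim\eta\|v\|$. By Proposition 5.1, $K(v)\ge c\|v\|^2$. By (5.2), the quadratic form of $\frac d{dt}\mathcal P(t,\zeta(t))$ at this vector is
$$\langle(\dot Q-\dot\zeta)v,v\rangle+2\operatorname{Re}\big(\alpha\langle\dot u,v\rangle\big)\le\big(-2c+\sigma+O(t_1^{-1})\big)\|v\|^2<0 .$$
The family is self-adjoint and analytic, with compact resolvent. So every analytic eigenvalue that vanishes at $t_1$ has negative derivative there. The inverse therefore has at most a simple pole, with negative semidefinite residue. The lemma follows from $h=-\langle\mathcal P^{-1}(0,1),(0,1)\rangle$. ∎

## 6. Proof of Theorem 3.1

The estimates of §5 hold for any simple eigenvalue of $H_\mu$. The next proposition uses the existence of a branch converging to it.

**Proposition 6.1.** *If $0<\operatorname{Im}t\le\frac18$ and $|t|$ is large, then $h(t,\cdot)$ has no zero on $\partial D_t$.*

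*Proof.* Let $t_0$ be real and large, and let $y$ be real with $|y-\nu|\le\sigma/10$. For $|s|<1$, put
$$H_y(s)=\sigma^{-1}h(t_0+s,\ y-\sigma s).$$
By Proposition 5.2 and Lemma 5.3, $H_y$ is meromorphic and real on the real axis. Its poles are real and simple, with positive residues. By (5.6),
$$\big|H_y(s)-s-\sigma^{-1}(\nu-y)\big|\lesssim t_0^{-1/2}/|\operatorname{Im}s| .$$
To apply Lemma 2.1, we need a real zero with nonnegative derivative.

Since $z_t$ converges, there are arbitrarily large $t_1$ with $\dot z_{t_1}>-\sigma$. By Lemma 5.3, $\mathcal P(t,z_t)$ is invertible for some $t$ near $t_1$. By the analytic Fredholm theorem, it is invertible for all large real $t$ outside a discrete set.

For large $t$ we have $|z_t-\nu|\le\sigma/10$. The function $s\mapsto z_{t_0+s}+\sigma s$ is therefore below $y$ at $s=-\frac14$ and above $y$ at $s=\frac14$. Let $s_*$ be the first point of $[-\frac14,\frac14]$ at which it equals $y$, and put $t_*=t_0+s_*$. Then $\dot z_{t_*}+\sigma\ge0$.

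For all but finitely many $y$, the operator $\mathcal P(t_*,z_{t_*})$ is invertible. For these $y$ we have $h(t,z_t)=0$ for $t$ near $t_*$. At real points, differentiation of $\mathcal P^{-1}$ gives $\partial_zh=-\|\Psi\|^2$. Hence
$$H_y(s_*)=0,\qquad\sigma H_y'(s_*)=\partial_th-\sigma\partial_zh=(\dot z_{t_*}+\sigma)\|\Psi\|^2\ge0 .$$
By Lemma 2.1, $H_y$ has no nonreal zero with $|s|<\frac14$. By Rouché's theorem, such a zero would persist under small changes of $y$. So the conclusion also holds for the finitely many excluded values of $y$.

Now suppose that $h(t,z)=0$ with $z\in\partial D_t$. By (5.7), $|z-\nu|\lesssim\eta$, so $\operatorname{Im}z=-\sigma\operatorname{Im}t$. Take $t_0=\operatorname{Re}t$ and $y=\operatorname{Re}z$. Then $s=i\operatorname{Im}t$ is a nonreal zero of $H_y$, a contradiction. ∎

*Proof of Theorem 3.1.* Suppose first that $\operatorname{Im}t\ge\frac18$. By (5.6) and Rouché's theorem on the disc $|z-\nu|\le\sigma/8$, the function $h(t,\cdot)$ has exactly one zero in that disc. By (5.7), it has no other zero in $D_t$.

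By Proposition 6.1, the number of zeros in $D_t$ does not change as $\operatorname{Im}t$ decreases to any positive value. So for every $t\in\Sigma_\delta(T)$ with $\operatorname{Im}t>0$ there is exactly one zero $z_+(t)\in D_t$. It is simple and lies in the interior of $D_t$. Thus $z_+(t)$ and $\Psi_+(t)=\Psi(t,z_+(t))$ are holomorphic, and they are bounded by (5.7).

The pair $(z_t,\psi_t)$ extends holomorphically to a neighbourhood of the half-line $(T,\infty)$. There it still solves the eigenvalue equation, with $\psi_t\ne0$. We may assume that the upper half $\mathcal U_+$ of this neighbourhood is connected.

Near a real point $t_1$ with $\dot z_{t_1}>-\sigma$, we have $z_t\in D_t$ for small $\operatorname{Im}t>0$. So $z_t=z_+(t)$ there, and hence on all of $\mathcal U_+$. It follows that
$$\psi_t=\ell_t(\psi_t)\,\Psi_+(t)\qquad\text{on }\mathcal U_+ .$$
Since $\Psi_+$ is bounded, $\ell_t(\psi_t)$ does not vanish for real $t$. Thus $\psi_t/\ell_t(\psi_t)$ is holomorphic near the real axis and continues $\Psi_+$.

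The same argument applies below the real axis, and the three pieces glue to the required maps $z$ and $\Psi$. For real $t$ we have $\|u(t)\|=1$ and $\ell_t(\Psi(t))=1$, so $\|\Psi(t)\|\ge1$. ∎

## 7. Proof of Theorem 3.2

Suppose that $\mu>\mu_0$. Choose a ball on which $W\le-4a^2$ for some $a>0$. Let $\chi$ be a cutoff supported in this ball and equal to $1$ on a smaller ball. Choose a smooth function $\varphi\ge0$ supported in the smaller ball, with $|d\varphi|\le a$ and $\varphi\ge b>0$ on a nonempty open set $U$. None of these choices depends on $\delta$.

**An upper bound.** On the rays $\arg t=\pm(\pi/2-\delta)$ we have $\operatorname{Re}t^2\le-|t|^2/2$. Thus $\operatorname{Re}(t^2)\,W\ge2a^2|t|^2$ on the support of $\chi$.

Put $F=\chi e^{|t|\varphi}$, so that $|dF|^2\le a^2|t|^2F^2+|d\chi|^2$. Pair the equation
$$\nabla^*\nabla\Psi+t^2W\Psi=\big(t(z-A)-R\big)\Psi$$
with $F^2\Psi$ and take real parts. By (2.3),
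$$\big(a^2|t|^2-O(|t|)\big)\|F\Psi\|^2\le\langle|d\chi|^2\rangle_\Psi\lesssim1 .$$
Hence $\|\Psi(t)\|_{L^2(U)}\lesssim e^{-b|t|}$ on the two rays.

On these rays $\operatorname{Re}t=|t|\sin\delta$. So the holomorphic $L^2(U)$-valued function
$$t\longmapsto e^{bt/\sin\delta}\,\Psi(t)|_U$$
is bounded on the boundary of $\Sigma_\delta(T)$. It is of exponential type, and the sector has opening less than $\pi$. By the Phragmén–Lindelöf theorem it is bounded on $\Sigma_\delta(T)$. For large real $t$ we obtain
$$\|\psi_t\|_{L^2(U)}\le C_\delta\,e^{-bt/\sin\delta}.\tag{7.1}$$

**A lower bound.** We use the standard device of adding variables to remove the large parameter. Choose $m>0$ with $m^2>\max|W|$. On $N=M\times(-2,2)^2$, put
$$\Phi=e^{mts_1+its_2}\,\psi_t,\qquad L=\nabla^*\nabla-\partial_{s_1}^2-(W+m^2)\,\partial_{s_2}^2 .$$
The operator $L$ is elliptic and independent of $t$, and $L\Phi=\big(t(z_t-A)-R\big)\Phi$. Since $z_t$ is bounded,
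$$|L\Phi|\le\Lambda\big(|\Phi|+|\partial_{s_2}\Phi|\big)$$
with $\Lambda$ independent of $t$.

As $M$ is connected, we can apply (2.4) with $N_0=M\times[-1,1]^2$ and $\Omega=U\times(-1,1)^2$. This gives
$$\|\psi_t\|_{L^2(U)}\ge e^{-C_1t}$$
for large $t$, with $C_1$ independent of $\delta$. When $b/\sin\delta>C_1$, this contradicts (7.1). ∎

## 8. Proof of Corollary 1.4

The Witten Laplacian on $q$-forms is $\Delta+tA+t^2|df|^2$. If $\kappa_1,\dots,\kappa_n$ are the eigenvalues of $\operatorname{Hess}f$ at a point, the eigenvalues of $A$ at that point are
$$a_I=\sum_{i\in I}\kappa_i-\sum_{i\notin I}\kappa_i,\qquad|I|=q .$$
When $f$ is Morse, $\mu_0=0$, and the absolute minima of $V=|df|^2$ are the critical points of $f$. They are nondegenerate. By Theorem 1.2, it suffices to show that $V$ is nonresonant in all degrees for generic $f$.

On the bundle of $3$-jets we use the fibre coordinates $f$, $\xi=\nabla f$, $B=\nabla^2f$ and $S=\operatorname{Sym}\nabla^3f$. Then $dV=2B\xi$, and
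$$\operatorname{Hess}V=2S(\xi,\cdot,\cdot)+(\text{terms independent of }S).$$
For $\xi\ne0$, the linear maps $B\mapsto B\xi$ and $S\mapsto S(\xi,\cdot,\cdot)$ are surjective. Hence
$$Z=\{\xi\ne0,\ B\xi=0\}$$
is a submanifold of codimension $n$. It consists of the jets at the critical points of $V$ with $V>0$. On $Z$ we number the eigenvalues of $B$ so that $\kappa_1=0$ corresponds to $\xi$. In local orthonormal frames with first vector $\xi/|\xi|$, the pair $(B|_{\xi^\perp},\operatorname{Hess}V)$ defines a submersion from $Z$ to the space of pairs of symmetric matrices.

Call such a pair *exceptional* in either of two cases:

- $\operatorname{Hess}V$ is singular;
- $\operatorname{Hess}V$ is positive definite, and $\omega_1,\dots,\omega_n,\kappa_2,\dots,\kappa_n$ satisfy a nontrivial integer relation.

The exceptional pairs form a countable union of semialgebraic sets with empty interior. Their preimage in $Z$ is therefore a countable union of submanifolds of codimension greater than $n$ in the jet bundle. Likewise, the pairs of points of $Z$ with equal values of $|\xi|$ form a submanifold of codimension $2n+1$ in the twofold multijet bundle.

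By the jet and multijet transversality theorems [GG, Chapter II, §4], the jets of a residual set of Morse functions $f$ avoid all these sets. For such $f$, the function $V$ is Morse, and each positive critical level contains a single critical point. At a higher well, the number
$$\sum(2k_j+1)\omega_j+a_I$$
determines $k$ and $I\setminus\{1\}$, by rational independence. Since $|I|=q$, it determines $I$. So $H_p$ has simple spectrum in every degree, and $V$ is nonresonant. ∎
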